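# LIMIT SET BY DISSIPATIVE FORCES ON THE NONCLASSICAL LIGHT OF A SINGLE-ATOM MICROLASER

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how nonclassical the field of a one-atom microlaser can be when both the atom and the cavity decay. Let $C=g^2/\kappa\gamma$ be the cooperativity. For every way of pumping and controlling the atoms, the steady cavity field equals some state of light attenuated by a beam splitter of transmission $\eta_C=(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$. Hence its Fano factor is at least $2/(1+\sqrt{1+C})$, and a negative Wigner function requires $C>8$. Conversely, one controlled atom can approach every state of this form as $\kappa/\gamma\to0$. We also prove that a Poisson-pumped microlaser with a fixed flight time reaches a steady Fano factor of order $C^{-1/2}$ whenever $\gamma\ge\kappa$, so its scaling is optimal.

&nbsp;

The one-atom laser of An et al.$^1$ carried the micromaser into the optical domain, and later microlasers with many atoms in the mode have produced sub-Poissonian light.$^{2,3}$ The standard theory of Filipowicz et al.$^4$ neglects dissipation during the flight of an atom. In that theory, trapping states$^5$ allow arbitrarily small photon-number noise. Nayak$^6$ included atomic and cavity decay during the flight through an approximate three-term recursion, and found sub-Poissonian fields for selected parameters. Ann et al.$^3$ added cavity damping during the flight to a semiclassical theory. These works give the noise of a chosen pump. They leave open how much noise the two reservoirs force on every pump.

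Some general limits are known. Kobayashi and Yamamoto$^7$ bounded the fidelity of controlled state preparation under decoherence. Goto et al.$^8$ bounded the efficiency of a cavity single-photon source by an expression with the same form as $\eta_C$, in which $\kappa$ is the internal loss. Limits of this kind have recently been derived for passive linear optics containing an emitter in the single-excitation regime.$^9$

In this paper we characterize the whole set of attainable cavity states, at any photon number and with saturation included. We then show that the microlaser of Ref. 6 attains the resulting noise limit up to a constant factor. Two earlier ideas are used. Berry and Lvovsky$^{10}$ introduced the amount of loss hidden in a state as a quantity that linear optics cannot reduce. In quantum metrology, control-independent bounds follow when the Hamiltonian lies in the span of the noise operators.$^{11}$

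We take the model of Ref. 6. Each atom enters in its upper state $|{\uparrow}\rangle$ and stays for a time $\tau$. The cavity then remains empty for an exponentially distributed time of mean $1/r$, so the flux is $R=1/(\tau+1/r)$. During a flight,

$$\dot\rho=-ig[aS^++a^\dagger S^-,\rho]+\kappa\mathcal D[a]\rho+\gamma\mathcal D[S^-]\rho, \tag{1}$$

where $\mathcal D[O]\rho=2O\rho O^\dagger-\{O^\dagger O,\rho\}$. Between flights only $\kappa\mathcal D[a]$ acts. Let $P_n$ be the steady photon distribution of the empty cavity, which is also the distribution met by an arriving atom. The Fano factor is $F=(\langle n^2\rangle-\langle n\rangle^2)/\langle n\rangle$, the square of the quantity v of Ref. 6.

Equation (1) is exactly solvable,$^{12}$ and we need its solution in quantum-jump form. In the basis $|{\uparrow},x-1\rangle,|{\downarrow},x\rangle$ with $x$ excitations, put

$$G_x=-\begin{pmatrix}\gamma+\kappa(x-1)&ig\sqrt x\\ ig\sqrt x&\kappa x\end{pmatrix}.$$

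A jump lowers $x$ by one. Its matrix $Q_x$ is either $\sqrt{2\kappa}\,{\rm diag}(\sqrt{x-1},\sqrt x)$ or $\sqrt{2\gamma}\,|{\downarrow}\rangle\langle{\uparrow}|$. If an atom meets $x-1$ photons, a record of $\ell$ jumps at times $t_1<\dots<t_\ell$ has amplitude

$$\phi=e^{(\tau-t_\ell)G_{x-\ell}}Q_{x-\ell+1}\cdots Q_x\,e^{t_1G_x}|{\uparrow}\rangle. \tag{2}$$

Its upper and lower components leave $x-\ell-1$ and $x-\ell$ photons respectively. Summing their squared moduli over records gives the probability $T_{km}$ that a flight turns $m$ photons into $k$. A photon is gained only if there is no jump, so

$$u_n\equiv T_{n,n-1}=\frac{g^2n}{\Omega_n^2}\sin^2(\Omega_n\tau)\,e^{-[\gamma+(2n-1)\kappa]\tau}, \tag{3}$$

where $\Omega_n=g\sqrt{n-d}$ and $d=(\gamma-\kappa)^2/4g^2$.

With time counted only while the cavity is empty, the photon number is a Markov chain. Its gain rate is at most $r$ and its loss rate is at least $2\kappa n$, so it has a unique steady state. Balancing the flow between levels below $n$ and the rest gives

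$$r\,u_nP_{n-1}=2\kappa nP_n+r\sum_{m\ge n}P_m\sum_{k<n}T_{km}. \tag{4}$$

This is the exact counterpart of the recursion of Ref. 6. If $\Omega_M\tau$ is a positive multiple of $\pi$, then $u_M=0$ and $P_n=0$ for all $n\ge M$. Trapping therefore survives both decays, at a shifted flight time.

To find what dissipation forbids, we allow a much wider class of pumps. Let the field interact with any finite-dimensional matter system, consisting of atoms and auxiliary registers:

$$\dot\rho=-i\Big[H_f+\sum_jg_jV_j,\rho\Big]+\kappa\mathcal D[a]\rho+\sum_j\gamma_j\mathcal D[S_j^-]\rho+\mathcal M\rho. \tag{5}$$

Here $V_j=aS_j^++a^\dagger S_j^-$. The Hamiltonian $H_f$ is a combination of $a^\dagger a$, $a$ and $a^\dagger$, and $\mathcal M$ is any Lindblad generator acting on the matter alone. The quantities $g_j$, $H_f$ and $\mathcal M$ may depend on time, subject to

$$\sum_j g_j^2/\gamma_j\le\kappa C.$$

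At chosen times any completely positive map may be applied to the matter. Atoms may thus be replaced, measured or postselected, and later controls may depend on the outcomes. The light lost to the two reservoirs is not used. The microlaser is a special case, with $C=g^2/\kappa\gamma$.

A beam splitter of transmission $\eta$ acts on the field as

$$\Lambda_\eta X=e^{-\frac12(\ln\eta)\mathcal D[a]}X=\sum_k\frac{(1-\eta)^k}{k!}\,\eta^{a^\dagger a/2}a^kXa^{\dagger k}\eta^{a^\dagger a/2}. \tag{6}$$

Let $\mathcal S_\eta$ be the set of all field states $\Lambda_\eta\sigma$ with $\sigma$ a density operator. This set is convex and grows with $\eta$.

**Result 1.** *If the cavity starts in the vacuum, then under any such pump its state lies at all times in $\mathcal S_{\eta_C}$, where*

$$\eta_C=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}. \tag{7}$$

*For an arbitrary initial state it lies in $\mathcal S_{\eta(t)}$, where*

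$$\dot\eta=-2\kappa\eta+\tfrac12\kappa C(1-\eta)^2,\qquad\eta(0)=1. \tag{8}$$

*The function $\eta(t)$ decreases to $\eta_C$, and every steady state lies in $\mathcal S_{\eta_C}$.*

To prove this, we move the operators in Eq. (5) through $\Lambda=\Lambda_\eta$. From Eq. (6) and $a^\dagger a^k=a^ka^\dagger-ka^{k-1}$,

$$a\,\Lambda X=\sqrt\eta\,\Lambda(aX),\qquad a^\dagger\Lambda X=\eta^{-1/2}\Lambda\big(a^\dagger X-(1-\eta)Xa^\dagger\big).$$

The adjoint relations handle multiplication from the right. Put $\mu=(1-\eta)/(2\sqrt\eta)$, so that $\eta^{\pm1/2}=\sqrt{1+\mu^2}\mp\mu$. The four relations give

$$-i[V_j,\Lambda X]=\Lambda\big(-i\sqrt{1+\mu^2}\,[V_j,X]+\mu\,\mathcal C_jX\big),$$

$$\mathcal C_jX=-i\big(2aXS_j^+-\{S_j^+a,X\}\big)+i\big(2S_j^-Xa^\dagger-\{a^\dagger S_j^-,X\}\big).$$

The term $\mathcal C_j$ is the cross term of a dissipator. With $J_j=\mu g_j\gamma_j^{-1/2}a+i\gamma_j^{1/2}S_j^-$,

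$$\mu g_j\mathcal C_j+\gamma_j\mathcal D[S_j^-]=\mathcal D[J_j]-\frac{\mu^2g_j^2}{\gamma_j}\mathcal D[a].$$

The map $\Lambda$ commutes with $\mathcal D[a]$, with $[a^\dagger a,\,\cdot\,]$ and with every operation on the matter. The same four relations show that it only rescales the drive in $H_f$ by $\eta^{-1/2}$; call the rescaled Hamiltonian $H_f'$. Finally, $\dot\Lambda=-(\dot\eta/2\eta)\Lambda\mathcal D[a]$. Hence $\rho=\Lambda_{\eta(t)}\sigma$ solves Eq. (5) if

$$\dot\sigma=-i\Big[H_f'+\sqrt{1+\mu^2}\sum_jg_jV_j,\sigma\Big]+\sum_j\mathcal D[J_j]\sigma+\kappa'\mathcal D[a]\sigma+\mathcal M\sigma, \tag{9}$$

$$\kappa'=\kappa+\frac{\dot\eta}{2\eta}-\mu^2\sum_j\frac{g_j^2}{\gamma_j}.$$

The differential equation in Eq. (8) says that $\kappa+\dot\eta/2\eta=\mu^2\kappa C$. Thus $\kappa'\ge0$, and Eq. (9) is itself a Lindblad equation, so $\sigma$ remains a density operator. The unbounded operators cause no difficulty, since the couplings and jump operators are linear in $a$ and $a^\dagger$ and the matter operators are bounded. For the microlaser the calculation is finite-dimensional for each initial photon number.

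For an arbitrary initial state take $\eta(0)=1$ and $\sigma(0)=\rho(0)$. The fixed points of Eq. (8) are $\eta_C$ and $1/\eta_C$, so $\eta(t)$ decreases to $\eta_C$. The vacuum is unchanged by $\Lambda$, so for an initial vacuum we may take $\eta\equiv\eta_C$. Maps on the matter act on $\sigma$ as they do on $\rho$, and averages over arrival times or outcomes are covered by convexity.

For steady states, suppose that $\Lambda_{\eta_k}\sigma_k$ converges and $\eta_k\to\eta_C$. The $\sigma_k$ cannot lose probability to infinite photon number, because $\Lambda_{\eta_k}\sigma_k$ would then do so too. A subsequence of the $\sigma_k$ therefore converges in trace norm, and the limit state lies in $\mathcal S_{\eta_C}$. This proves Result 1.

A beam splitter transmits each photon independently, and so it changes the Fano factor from $F$ to $1-\eta+\eta F$. Every steady field therefore obeys

$$F\ge1-\eta_C=\frac{2}{1+\sqrt{1+C}}. \tag{10}$$

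The same number bounds every quadrature variance from below, in units of the vacuum variance. Also,

$$P_n\le\max_{m\ge n}\binom mn\eta_C^{\,n}(1-\eta_C)^{m-n}, \tag{11}$$

and the maximum is $\eta_C^{\,n}$ when $n\le(\sqrt{1+C}-1)/2$. The Wigner function of $\Lambda_{1/2}\sigma$ is a rescaled Husimi function of $\sigma$. Hence no pump gives a negative Wigner function unless $\eta_C>1/2$, that is, $C>8$.

Reference 6 uses $\gamma/g=0.1$ and $\kappa/g=10^{-2},10^{-3},10^{-4}$. For these values Eq. (10) gives v $>0.24$, $0.14$ and $0.079$ respectively, at every flux and flight time.

The transmission $\eta_C$ cannot be lowered.

**Result 2.** *Let $|\psi\rangle$ have at most $n_0$ photons, with $n_0\ge1$. Starting from the cavity vacuum, one two-level atom coupled to a lossless register can prepare a field within $20\,n_0\sqrt{\kappa/\gamma}$ of $\Lambda_{\eta_C}(|\psi\rangle\langle\psi|)$ in trace norm.*

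We use adiabatic mapping into the cavity,$^{13}$ with a pulse fixed by Eq. (9). Put $\epsilon=\sqrt{\kappa/\gamma}$ and $\omega=\kappa\sqrt{1+C}$. For one atom and $\eta=\eta_C$ we have $\mu=C^{-1/2}$ and $\kappa'=0$. The coupling in Eq. (9) is then $\omega/\epsilon$, and the only jump operator is $J=\sqrt\kappa\,a+i\sqrt\gamma\,S^-$.

Let the register be the lowest $n_0+1$ levels of an oscillator $b$, prepared in $|\psi\rangle$, and let the atom start in $|{\downarrow}\rangle$. For $t<0$ define $\sin\theta=e^{\omega t}$. Choose the atom-register coupling so that the Hamiltonian in Eq. (9) is

$$H=(\omega/\epsilon)(BS^++B^\dagger S^-),\qquad B=a-b\tan\theta.$$

Let $\Phi$ be the state $|\psi\rangle$ of the mode $A=a\sin\theta+b\cos\theta$, with the orthogonal mode empty. Since $[B,A^\dagger]=0$ and $\dot A^\dagger=\omega B^\dagger\sin\theta$, we have $B\Phi=0$ and $\dot\Phi=\omega B^\dagger a\Phi$. The vector $\Psi=\Phi|{\downarrow}\rangle+i\epsilon\,a\Phi|{\uparrow}\rangle$ therefore satisfies

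$$J\Psi=i\epsilon\sqrt\kappa\,a^2\Phi|{\uparrow}\rangle,\qquad \zeta\equiv\dot\Psi+iH\Psi=i\epsilon\,a\dot\Phi|{\uparrow}\rangle.$$

Now $\|a^2\Phi\|\le n_0\sin^2\theta$ and $\|a\dot\Phi\|\le n_0\dot\theta$. Thus $\int\|J\Psi\|^2dt\le\epsilon^2n_0^2/4$ and $\int\|\zeta\|dt\le\pi\epsilon n_0/2$.

Let $\varphi$ be the no-jump vector of Eq. (9), so that $\dot\varphi=-(iH+J^\dagger J)\varphi$ and $\sigma\ge|\varphi\rangle\langle\varphi|$. The error $\xi=\varphi-\Psi$ obeys

$$\frac{d}{dt}\|\xi\|^2=-2\|J\xi\|^2-2\,{\rm Re}\langle J\xi|J\Psi\rangle-2\,{\rm Re}\langle\xi|\zeta\rangle\le\tfrac12\|J\Psi\|^2+2\|\xi\|\|\zeta\|.$$

Integration gives $\|\xi\|\le\|\xi_{\rm initial}\|+3.5\,\epsilon n_0$. Start close enough to $\theta=0$ and stop close enough to $\theta=\pi/2$. Since $\|\Psi-\Phi|{\downarrow}\rangle\|\le\epsilon n_0$, the final $\varphi$ is within $5\epsilon n_0$ of $|\psi\rangle_a|0\rangle_b|{\downarrow}\rangle$. The remainder of $\sigma$ has trace at most $10\epsilon n_0$. The trace-norm error is thus at most $20\epsilon n_0$, and $\Lambda$ does not increase it. This proves Result 2.

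Mixtures of such states are dense. Letting $\kappa/\gamma\to0$ at fixed $C$ shows that $\mathcal S_{\eta_C}$ is exactly the closure of the set of states attainable from the vacuum at cooperativity $C$. In particular, $|\psi\rangle=|1\rangle$ shows that Eq. (10) and the threshold $C=8$ are sharp for the field at a chosen instant. Number states do the same for Eq. (11).

We now return to the microlaser, which has no register and no feedback. Put $\chi=\sqrt{\kappa(\kappa+\gamma)}/g$.

**Result 3.** *Fix $\delta\in(0,1]$. There is a constant $K_\delta$ such that, for all $g,\kappa,\gamma>0$, some flight time $\tau$ with $r=\delta/\tau$ gives $F\le K_\delta\chi$. Consequently, for $\gamma\ge\kappa$,*

$$\frac{2}{1+\sqrt{1+C}}\le\inf_{\tau,r}F\le\frac{\sqrt2\,K_1}{\sqrt C}. \tag{12}$$

The cavity is occupied for a fraction $\delta/(1+\delta)$ of the time, so the beam may be as dilute as desired. In the proof, $c$ and $K$ are positive absolute constants that may change from line to line. The notation $X\asymp Y$ allows constants depending on $\delta$.

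Stationarity of $\langle n(n-1)\rangle$ gives $\langle n(n-1)\rangle\le(r/2\kappa)\langle n\rangle$, and hence $F\le1+r/2\kappa$. A long flight time with $u_1\ne0$ therefore settles the case in which $\chi$ is bounded below. For small $\chi$ we use a trapping state, chosen so that the field is not caught in accidental traps below it.

*(i) Parameters.* Let $A_0$ be a large absolute constant and let $c_0$ be a small constant depending on $\delta$. Assume $\chi\le c_0/(2A_0)$, and set

$$M_0=\lceil2A_0^2(1+\gamma/\kappa)\rceil,\qquad q_0=\min(M_0/A_0,\;c_0/\chi).$$

Choose a prime $q\in[q_0/2,q_0]$ and put $L=M_0/q$. Then $q,L\ge A_0$ and $d\le M_0/8$. For an integer $M\in[M_0,2M_0)$, to be selected next, take

$$\tau=q\pi/\Omega_M,\qquad\lambda=2\kappa M/r,\qquad\beta=(M-d)/q^2.$$

We have $L/2\le\beta q\le2L$ and $\lambda\asymp q\chi$. Thus $\lambda$ is as small as we wish, and

$$\lambda L\asymp M\chi,\qquad\text{with either } L\le2A_0\ \text{ or }\ \lambda\asymp c_0. \tag{13}$$

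Since $\gamma\le\kappa M$, the jump rate during a flight is at most $2\lambda/\tau$.

*(ii) Choice of the trap.* Regarded as a function of real $n$, Eq. (3) vanishes at $m_p=d+\beta p^2$ for $1\le p\le q$, with $m_q=M$. In this step $\|\cdot\|$ denotes distance to the nearest integer. Put

$$s_i=\|m_{q-i}\|=\|\alpha i-\beta i^2\|,\qquad\alpha=2(M-d)/q.$$

We claim that $M$ can be chosen so that

$$\sum_{i=1}^I\ln(1/s_i)\le KLI\qquad(1\le I<q). \tag{14}$$

If $\|m_p\|<1/(2q^2)$ for some $p<q$, then $p^2M$ is fixed modulo $q^2$. Since $q$ is prime, so is $M$. Discarding these values for all $p<q$ removes a fraction at most $1/q+1/L$ of the $M$, and leaves all $s_i\ge1/(2q^2)$. This proves Eq. (14) when $L\ge\ln q$.

Suppose $L<\ln q$, so that $\beta\le2(\ln q)/q$. Discard also every $M$ for which $\|h\alpha\|<1/(100h^2)$ for some integer $1\le h\le q^{1/6}$. As $M$ varies, $h\alpha$ crosses an interval of length $2hL$ in steps of $2h/q$. Each $h$ therefore removes at most $3hL[q/(100h^3)+1]$ values. The total fraction removed is at most $0.05+3q^{-2/3}$, so some $M$ survives both conditions.

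For this $M$, we have $\max_{i\le I}\ln(1/s_i)\le KI$. If $I\ge\ln q$, this follows from $s_i\ge1/(2q^2)$. Otherwise it follows from $s_i\ge\|i\alpha\|-\beta i^2\ge1/(200i^2)$.

We count the small $s_i$ by the usual differencing method. For $20\le Z\le q^{1/6}$, call $i\le I$ bad if $s_i\le Z^{-4}$. At most $I/Z$ gaps between successive bad indices exceed $Z$. A gap from $i$ to $i+h$ with $h\le Z$ requires

$$\|h\alpha-\beta h(2i+h)\|\le2Z^{-4}\le1/(200h^2).$$

This is possible only if $400\beta h^3I\ge1$. The expression inside the bars changes by $2\beta h$ when $i$ increases by one. The number of solutions $i$ is therefore at most

$$(2\beta hI+2)\Big(\frac{2Z^{-4}}{\beta h}+1\Big)\le KI(h^2Z^{-4}+\beta h^3).$$

Summing over $h\le Z$ and using $\beta Z^5\le1$, we find at most $1+KI/Z$ bad indices.

The sum in Eq. (14) is the integral over $t\ge0$ of the number of indices with $\ln(1/s_i)\ge t$. For $t\le4\ln20$ bound this number by $I$, and beyond that use $Z=\min(e^{t/4},q^{1/6})$. The integral is at most

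$$KI+\max_{i\le I}\ln(1/s_i)+KIq^{-1/6}\ln(2q^2)\le KI,$$

which proves Eq. (14).

*(iii) The distribution below the trap.* A flight that takes $m\ge n$ photons to fewer than $n$ needs at least $m-n+1$ jumps. Its probability is at most $(2\lambda)^{m-n+1}$. With $W_n=\sum_{m\ge n}(2\lambda)^{m-n}P_m$, Eq. (4) gives $u_nP_{n-1}\le3\lambda W_n$. Hence

$$W_{n-1}=P_{n-1}+2\lambda W_n\le5\lambda W_n/u_n.$$

Since $W_{M-1}\le1$,

$$P_{M-1-j}\le\prod_{m=M-j}^{M-1}\frac{5\lambda}{u_m}. \tag{15}$$

Write $u_m=f_m\sin^2\pi z_m$, where $z_m=\sqrt{(m-d)/\beta}$ and $f_m=\frac{m}{m-d}e^{-[\gamma+(2m-1)\kappa]\tau}$. The exponential is at least $1/2$.

For $m\le d+\beta/4$, including the overdamped levels, $u_m\ge2m/\beta\ge m/M$. These levels enter Eq. (15) only when $j\ge M/2$. They contribute at most $M^M/M!\le e^{2j}$ to $\prod u_m^{-1}$.

Assign every other $m$ to the integer $p$ nearest to $z_m$. Then

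$$|\sin\pi z_m|\ge2|z_m-p|\ge|m-m_p|/(2L).$$

For $p=q-i$ with $i\ge1$, the distances $|m-m_p|$ in increasing order are at least $s_i,\frac12,1,\frac32,\dots$. The product of the factors $2L/|m-m_p|$ is therefore at most $(2L/s_i)\max_k(4L)^k/k!\le e^{6L}/s_i$. For $p=q$, the first $k$ such factors have product $(2L)^k/k!\le e^{2L}$.

Moreover, $q-z_m\le2(M-m)/L$. Thus only $p=q$ occurs when $j<L/4$, and only $i\le4j/L$ occurs otherwise. Combining these estimates with Eq. (14), we obtain

$$P_{M-1-j}\le\big[K\lambda\max(1,L^2/j^2)\big]^j\qquad(j\ge1). \tag{16}$$

Regard $j=M-1-n$ as the random variable, and put $Y=K\lambda L^2$ with the constant of Eq. (16). Values $j<2\sqrt Y$ contribute at most $4Y$ to $\langle j^2\rangle$. For larger $j$, Eq. (16) gives $j^2P_{M-1-j}\le Y4^{1-j}$ if $j\le L$, and $j^2P_{M-1-j}\le j^2(K\lambda)^j$ if $j>L$. Hence

$${\rm Var}\,n\le\langle j^2\rangle\le K\lambda L^2,\qquad\langle n\rangle\ge M/2. \tag{17}$$

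By Eq. (13), this proves Result 3 when $L\le2A_0$.

*(iv) The restoring force.* For the remaining case we need a sharper bound on the variance. In units of $r$, the mean rate of increase of $n$ is

$$\Delta(j)=u_{M-j}-w(j)-\lambda(M-1-j)/M.$$

Here $w(j)$ is the sum of $\langle\phi|\ell-1+S^+S^-|\phi\rangle$ over all records in Eq. (2) with $\ell\ge1$ and $x=M-j$. The $\ell$-jump term is at most $\ell(2\lambda)^\ell/\ell!$, so $0\le w\le K\lambda$. The mean-square change of $n$ per unit time is likewise at most $K$.

Consider $0\le j\le L/8$, and treat $x$ as real in the records with $\ell\le M/2$. The propagators in Eq. (2) are contractions, and

$$\tau\|\partial_xG_x\|\le\tau(\kappa+g/\sqrt M)\le K/L.$$

A cavity jump has norm at most $\sqrt{2\kappa M}$, and its derivative has norm at most $\sqrt{2\kappa M}/M$. The derivative of the $\ell$-jump term is therefore at most $K\ell^2(2\lambda)^\ell/(\ell!\,L)$. The records with $\ell>M/2$ contribute at most $K\lambda/M$ to $w$ altogether. For integers $j<j'$ in this range it follows that

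$$|w(j')-w(j)|\le K\lambda(j'-j)/L.$$

In the same range, $f_{M-j}$ increases with $j$ and lies in $[1/2,2]$. The quantity $y=q-z_{M-j}$ satisfies $j/(4L)\le y\le2j/L\le1/4$ and $dy/dj\ge1/(4L)$. Consequently

$$u_{M-j}\le Kj^2/L^2,\qquad u_{M-j'}-u_{M-j}\ge c(j'^2-j^2)/L^2.$$

For small $\lambda$ we thus have $\Delta(0)<0<\Delta(\lfloor L/8\rfloor)$. Let $j_*$ be the first integer with $\Delta(j_*)\ge0$. Then $u_{M-j_*}\ge\lambda/2$, so $j_*\ge c\sqrt\lambda\,L$. Whenever $j<j'\le L/8$ and $j'\ge j_*/2$,

$$\Delta(j')-\Delta(j)\ge(j'-j)\Big(\frac{cj'}{L^2}-\frac{K\lambda}{L}\Big)\ge\frac{c\sqrt\lambda}{L}(j'-j).$$

Compare $\Delta(j)$ with $\Delta(j_*)$ when $j\ge j_*$, and with $\Delta(j_*-1)$ when $j<j_*$. With $j_0=j_*-\frac12$, this gives

$$(j-j_0)\Delta(j)\ge\frac{c\sqrt\lambda}{L}\big(|j-j_0|-\tfrac12\big)^2\qquad(0\le j\le L/8). \tag{18}$$

Stationarity of $\langle(j-j_0)^2\rangle$ equates $2\langle(j-j_0)\Delta(j)\rangle$ to the mean-square change, which is at most $K$. By Eq. (16), each $j>L/8$ has probability at most $2^{-j}$. These values contribute at most $K$ both to this identity and to $\langle(j-j_0)^2\rangle$. Equation (18) then yields

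$${\rm Var}\,n\le KL/\sqrt\lambda.$$

When $\lambda\asymp c_0$, the right side is at most a $\delta$-dependent multiple of $\lambda L\asymp M\chi$. Dividing by $\langle n\rangle\ge M/2$ completes the proof of Result 3.

We have shown that atomic and cavity decay together act on the field as a beam splitter that no pump can remove. Its transmission depends only on the cooperativity, and it fixes the limits on number squeezing, quadrature squeezing, number-state fidelity and Wigner negativity. For $\gamma\ge\kappa$ and $C\ge1$, the least steady noise of the Poisson-pumped microlaser is v $\asymp C^{-1/4}$. It is reached in a trapping state with a mean photon number of order $\gamma/\kappa$.

These conclusions have limits. Both reservoirs are at zero temperature, and Result 3 assumes an exactly fixed flight time. Its constant is large and has not been optimized, so it is a scaling law and gives no useful upper bound at the parameters of Ref. 6. Result 2 concerns preparation at a chosen instant and becomes exact only as $\kappa/\gamma\to0$. For $\gamma\ll\kappa$, Eq. (10) and Result 3 both hold but do not match.

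**References**

1. K. An, J. J. Childs, R. R. Dasari, and M. S. Feld, Phys. Rev. Lett. **73**, 3375 (1994).
2. W. Choi, J.-H. Lee, K. An, C. Fang-Yen, R. R. Dasari, and M. S. Feld, Phys. Rev. Lett. **96**, 093603 (2006).
3. B. Ann, Y. Song, J. Kim, D. Yang, and K. An, "Observation of scalable sub-Poissonian-field lasing in a microlaser," arXiv:1906.11019.
4. P. Filipowicz, J. Javanainen, and P. Meystre, Phys. Rev. A **34**, 3077 (1986).
5. P. Meystre, G. Rempe, and H. Walther, Opt. Lett. **13**, 1078 (1988).
6. N. Nayak, "Effect of dissipative forces on the theory of a single-atom microlaser," arXiv:quant-ph/9811086.
7. K. Kobayashi and N. Yamamoto, "Control limit on quantum state preparation under decoherence," arXiv:1905.12250.
8. H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A **99**, 053843 (2019).
9. A. Nadarloo and M. Gholami Ahangaran, "The tuning budget of light," arXiv:2612.01536.
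10. D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. **105**, 203601 (2010); "Preservation of loss in linear-optical processing," arXiv:1010.6302.
11. R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).
12. H.-J. Briegel and B.-G. Englert, Phys. Rev. A **47**, 3311 (1993).
13. A. S. Parkins, P. Marte, P. Zoller, and H. J. Kimble, Phys. Rev. Lett. **71**, 3095 (1993).
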